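# A short proof of the classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$. Abe, Henniart, Herzig and Vignéras classified the irreducible admissible mod $p$ representations of $G$ in terms of supercuspidal ones, and showed that supercuspidality is equivalent to supersingularity. We give a short proof of both results, for every $G$ and every local field. It uses no change of weight, no filtration of compact inductions and no presentation of the pro-$p$ Iwahori Hecke algebra. The irreducibility of the generalized Steinberg representations, which earlier proofs take as an input, is obtained along the way.

## I. Introduction

**I.1.** Let $F$ be a non-archimedean local field of residue characteristic $p$, and $G$ the group of $F$-points of a connected reductive $F$-group. Fix an algebraically closed field $C$ of characteristic $p$. All representations are smooth and on $C$-vector spaces. An irreducible admissible representation of $G$ is **supercuspidal** if it is not a subquotient of any $\operatorname{Ind}_P^G\sigma$ with $P\neq G$ parabolic and $\sigma$ an irreducible admissible representation of the Levi quotient of $P$.

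**I.2.** The classification of irreducible admissible representations was reduced to the supercuspidal case by Barthel and Livné for $\mathrm{GL}_2$ [BL], by Herzig for $\mathrm{GL}_n$ [Her], by Abe for split groups [Abe], and by Abe, Henniart, Herzig and Vignéras in general [AHHV].

The general proof has three large ingredients: a change of weight theorem, a filtration theorem for compact inductions, and the irreducibility of generalized Steinberg representations [GK, Her, Ly]. The first was later simplified in [AHerV] for split groups, and for quasi-split groups with most choices of special parahoric subgroup. The authors of that paper note that they know no simple proof in general. The proof below needs none of the three ingredients.

**I.3.** For parabolic subgroups $Q\subset R$, put
$$\operatorname{St}_Q^R=\operatorname{Ind}_Q^R1\Big/\sum_{Q\subsetneq Q'\subset R}\operatorname{Ind}_{Q'}^R1.$$
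If $\sigma$ is a representation of the Levi quotient of $P$, let $P(\sigma)$ be the largest parabolic subgroup containing $P$ to which $\sigma$ extends, and let ${}^e\sigma$ be the extension (see II.4 for the cases we need). A **triple** is $(P,\sigma,Q)$ with $P\subset Q\subset P(\sigma)$. It is called supercuspidal if $\sigma$ is. Put
$$I(P,\sigma,Q)=\operatorname{Ind}_{P(\sigma)}^G\big({}^e\sigma\otimes\operatorname{St}_Q^{P(\sigma)}\big).$$
We number the theorems as in [AHHV].

**Theorem 1.** *The representation attached to a supercuspidal triple is irreducible and admissible.*

**Theorem 2.** *Two supercuspidal triples give isomorphic representations exactly when they are conjugate under $G$, the middle term being taken up to isomorphism.*

**Theorem 3.** *Every irreducible admissible representation of $G$ arises from a supercuspidal triple.*

**I.4.** Fix a maximal split torus, a minimal parabolic subgroup $B$ containing it, and a special parahoric subgroup $K$ attached to a point of its apartment. These choices define **supersingular** representations (V.1). A parabolic subgroup is **standard** if it contains $B$, and a triple is standard if $P$ is.

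**Theorem 4.** *The map $(P,\sigma,Q)\mapsto I(P,\sigma,Q)$ induces a bijection from isomorphism classes of standard triples with $\sigma$ supersingular onto isomorphism classes of irreducible admissible representations of $G$.*

**Theorem 5.** *For irreducible admissible representations of $G$, supercuspidality and supersingularity are equivalent.*

**I.5.** Call an irreducible admissible representation **right cuspidal** if it is not a *quotient* of any $\operatorname{Ind}_P^G\sigma$ with $P\ne G$ and $\sigma$ irreducible admissible. The central fact is the following.

*If a right cuspidal representation has non-zero coinvariants under the unipotent radical $N$ of a parabolic subgroup, then $N$ acts trivially on it.*

To prove it, we transfer a vector fixed by a pro-$p$ Iwahori subgroup from alcove to alcove. Right cuspidality makes all long transfers vanish, so there is a last non-zero vector. At each wall of its alcove, this vector is killed by one of two wall-crossing operators $t$ and $t^*$. In an induced representation the two cases cannot both occur on one simple factor, and this forces the vector to be invariant.

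The classification then follows quickly. An irreducible subrepresentation of $I(P,\sigma,Q)$ is a quotient of some $\operatorname{Ind}_{Q_1}^G\tau$ with $\tau$ right cuspidal. It is thus the image of a map between two induced representations, and the central fact lets us identify that map.

For Theorems 1–3 we assume only the structure theory and generalities recalled in II.1 and II.2. Theorems 4 and 5 also use the basic facts on weights and the Satake homomorphism listed in V.1. We do not reprove the change of weight and filtration theorems, since they are no longer needed.

**I.6.** Several ideas come from earlier work.

- The results of II.3 and II.4 are in [AHHV, Chapter II]; the lemma in II.4 is classical, cf. [PR]. The big-cell model of the Steinberg representation is due to Borel and Serre [BoS]. The embedding in II.6 is a known consequence of [Ly].
- The lemma in III.1 follows [Vig1] and [Eme]. The proposition in III.2 is a special case of Emerton's adjunction for ordinary parts [Eme, Vig2]. The computation of coinvariants in III.4 is contained in [AHenV, Theorem 1.2].
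- The central fact of I.5 follows from [AHenV, Theorem 1.1], but there it is deduced *from* the classification.
- The operators $t,t^*,E$ of Chapter IV are geometric forms of $T_s$, $T_s^*$ and the alcove walk elements of [Vig3]. The proposition in IV.4 was suggested by Ollivier's comparison of the Satake and Bernstein maps, and by her description of supersingular characters [Oll], extended in [Vig4]. The vanishing of long Hecke operators appears in [HN]. Studying Iwahori invariants of a compact induction inside a parabolic induction is the method of [AHHV, Chapter IV].

Whatever we use from this list is proved below.

**I.7.** Chapter II constructs $I(P,\sigma,Q)$ and proves its admissibility. Chapter III proves Theorems 1–3, granting the central fact. That fact is proved in Chapter IV, which uses only III.1 and III.2 from Chapter III. Chapter V proves Theorems 4 and 5.

## II. Extensions and Steinberg representations

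**II.1.** Let $S$ be a maximal split torus, $Z$ its centralizer, $\mathcal N$ its normalizer and $W=\mathcal N/Z$. Let $B=ZU$ be a minimal parabolic subgroup. Write $\Phi$ for the set of non-divisible roots, $\Delta$ for the simple roots and $U_\alpha$ for the root groups [BoT]. Each $u\in U_\alpha\setminus\{1\}$ can be written
$$u=u''\,m(u)\,u',\qquad u',u''\in U_{-\alpha},\quad m(u)\in\mathcal N\text{ lifting }s_\alpha. \tag{II.1.1}$$

A parabolic subgroup containing $Z$ is written $P=MN=M_PN_P$, and its opposite is $\bar P=M\bar N$. A standard $P$ corresponds to a subset $\Delta_P=\Delta_M$ of $\Delta$, with Weyl group $W_P$.

For $J\subset\Delta$, let $M_J$ be the corresponding Levi subgroup and $M_J'$ the normal subgroup generated by its root groups, so that $M_J=ZM_J'$. Put $G'=M'_\Delta$. The groups $M'_J$ attached to orthogonal subsets commute. A **component** of $J$ is a connected component of its Dynkin diagram. Let $\varpi$ be a uniformizer. The element $\alpha^\vee(\varpi)^2$ is the commutator of $\alpha^\vee(\varpi)$ and $m(u)$, so it lies in $\langle U_\alpha,U_{-\alpha}\rangle$.

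We use the following generalities freely.

- A non-zero representation of a pro-$p$ group has a non-zero fixed vector.
- A representation is admissible once its invariants under one open pro-$p$ subgroup are finite-dimensional [Pas, Theorem 6.3.2].
- A non-zero admissible representation has an irreducible subrepresentation, and an irreducible admissible one has a central character.
- Parabolic induction is exact and transitive, and preserves admissibility.

**II.2.** Let $\mathcal A$ be the apartment of $S$ in the semisimple building. For $\lambda\in X_*(S)$, the element $z_\lambda=\lambda(\varpi^{-1})$ translates $\mathcal A$ by $\lambda$. Let $Z^0$ be the parahoric subgroup of $Z$ and $Z^1$ its pro-$p$ radical; the group $Z^0/Z^1$ is finite abelian. Each alcove $\mathfrak c\subset\mathcal A$ has a pro-$p$ Iwahori subgroup $I_{\mathfrak c}$, normalized by $Z^0$. We fix an arbitrary alcove $\mathfrak c_0\subset\mathcal A$ and put $I=I_{\mathfrak c_0}$.

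We need the following standard facts ([BT]; see also [Vig3, §3]).

**(B1)** The group $G$ is transitive on the alcoves of the building, and $\mathcal N$ on those of $\mathcal A$. The stabilizer of $\mathfrak c$ lies in $\mathcal NI_{\mathfrak c}$. For $P=MN\supset Z$ we have $G=P\mathcal NI_{\mathfrak c}$ and
$$I_{\mathfrak c}=(I_{\mathfrak c}\cap\bar N)(I_{\mathfrak c}\cap M)(I_{\mathfrak c}\cap N).$$
The middle factor is a pro-$p$ Iwahori subgroup of $M$, equal to $Z^1$ if $M=Z$. The outer factors are the products of their intersections with the root groups.

**(B2)** A half-apartment $a$ has a *direction*, namely the root $\alpha\in\Phi$ that is bounded below on it. Let $U_a$ be the pointwise stabilizer of $a$ in $U_\alpha$. These groups increase as $a$ shrinks, and exhaust $U_\alpha$. We have $I_{\mathfrak c}\cap U_\alpha=U_a$, where $a$ is the smallest half-apartment of direction $\alpha$ containing $\mathfrak c$.

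**(B3)** Let $\mathfrak c,\mathfrak c'\subset\mathcal A$ be adjacent, and let $a\supset\mathfrak c'$ and $-a\supset\mathfrak c$ be the half-apartments bounded by their common wall. Then $U_a^+=U_a\cap I_{\mathfrak c}$ is a proper normal subgroup of $U_a$, and $U_a/U_a^+=I_{\mathfrak c'}/(I_{\mathfrak c}\cap I_{\mathfrak c'})$. This $p$-group permutes simply transitively the alcoves other than $\mathfrak c'$ that have the common face of $\mathfrak c$ and $\mathfrak c'$. For $u\in U_a\setminus U_a^+$ we have $u',u''\in U_{-a}$, and $m(u)$ acts on $\mathcal A$ as the reflection in the wall. All these $m(u)$, for both $a$ and $-a$, lie in one coset $nZ^0$.

**(B4)** An alcove is a product of simplices, one for each component $b$ of $\Delta$. The outward directions of the walls of one simplex satisfy a single linear relation, and all its coefficients are positive. The reflections in these walls generate a group that is transitive on the alcoves of the corresponding factor of $\mathcal A$.

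**II.3. Lemma 1.** *Let $\sigma$ be a representation of a standard Levi subgroup $M$, and let $\alpha\in\Phi$. If $\alpha^\vee(\varpi)^2$ acts trivially, then so does $M_b'$ for every component $b$ of $\Delta_M$ not orthogonal to $\alpha$.*

**Proof.** Let $\beta\in b$ be non-orthogonal to $\alpha$. Each of $U_\beta$ and $U_{-\beta}$ is contracted by $\alpha^\vee(\varpi)^{2}$ or by its inverse, so it acts trivially by smoothness. Hence $\beta^\vee(\varpi)^2$ acts trivially, and we continue along the diagram of $b$. □

**Lemma 2.** *Let $P\subset Q$ be standard, and let $\tau$ be a representation of $Q$ trivial on $N_P$. Then $\tau$ is trivial on $M_b'$ for each component $b$ of $\Delta_Q$ not contained in $\Delta_P$. It is determined by its restriction to $M_P$, and it is irreducible admissible if and only if that restriction is.*

**Proof.** For $\alpha\in\Delta_Q\setminus\Delta_P$, the kernel contains $U_\alpha$ and its conjugate $U_{-\alpha}$, so Lemma 1 applies. The product $H$ of the groups $M'_b$ in question contains $N_P\cap M_Q$ and $\bar N_P\cap M_Q$. Hence $M_Q=M_PH$ and $\tau^{I\cap M_Q}=\tau^{I\cap M_P}$. □

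Call a representation **cuspidal** if it is right cuspidal and no root group acts trivially on it.

**Corollary.** *An irreducible admissible $\pi$ that is not cuspidal is a quotient or a subrepresentation of some $\operatorname{Ind}_P^G\sigma$ with $P\ne G$ and $\sigma$ irreducible admissible. In particular, supercuspidal representations are cuspidal.*

**Proof.** If $\pi$ is not right cuspidal, it is such a quotient. If a root group acts trivially, then so does some $M'_b$, by Lemma 1. Take $\Delta_P=\Delta\setminus b$. Then $\pi\subset\operatorname{Ind}_P^G(\pi|_{M_P})$, and Lemma 2 applies. □

**II.4. Lemma.** *For $J\subset\Delta$, the groups $Z\cap M'_\alpha$ with $\alpha\in J$ generate $Z\cap M'_J$.*

**Proof.** We may assume $J=\Delta$. Let $Z'$ be the group they generate. Choose $n_\alpha\in\mathcal N\cap M'_\alpha$ lifting $s_\alpha$. Then $n_\alpha^2\in Z'$ and $[n_\alpha,Z]\subset Z'$, so $Z'$ is normal in $\mathcal N'=\langle Z',n_\alpha:\alpha\in\Delta\rangle$.

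Let $k$ be the order of $s_\alpha s_\beta$. Let $n=n_\alpha n_\beta\cdots$ have $k-1$ factors, and let $n_\gamma$ be the next factor. Then $n$ sends $\gamma$ to $\beta$, so $nn_\gamma n^{-1}\in n_\beta Z'$. Thus the $n_\alpha$ satisfy the Coxeter relations modulo $Z'$, and $\mathcal N'\cap Z=Z'$.

For $n\in\mathcal N'$ and $u\in U_\alpha$ we have $n_\alpha un\in U\mathcal N'U$. This is clear if $n^{-1}U_\alpha n\subset U$, and follows from (II.1.1) otherwise. So $U\mathcal N'U$ is stable under left multiplication by $U$, $Z'$ and the $n_\alpha$, and therefore contains $G'$. By the Bruhat decomposition it meets $Z$ in $Z'$. □

**Proposition.** *Let $P=MN$ be standard, and let $\sigma$ be a representation of $M$ on which no root group of $M$ acts trivially. Let $J$ be the set of $\alpha\in\Delta\setminus\Delta_P$ such that $\sigma$ is trivial on $Z\cap M'_\alpha$. Then $J\perp\Delta_P$, the group $P(\sigma)$ exists, and $\Delta_{P(\sigma)}=\Delta_P\cup J$. The extension ${}^e\sigma$ is unique and is trivial on $M'_J$.*

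**Proof.** Orthogonality follows from II.3 Lemma 1. Hence $M'_J$ is normal in $M_{\Delta_P\cup J}=MM'_J$. By the lemma above, $\sigma$ is trivial on $M\cap M'_J=Z\cap M'_J$. So it extends trivially across $M'_J$, and the extension is smooth by (B1). Maximality and uniqueness follow from II.3 Lemma 2. □

**II.5.** Let $Q$ and $D$ be standard with $\Delta=\Delta_Q\sqcup\Delta_D$. For $f\in\operatorname{Ind}_B^G1$, put
$$\partial f(g)=\sum_{x\in W_D}(-1)^{\ell(x)}f(xg).$$
The map $\partial$ commutes with right translation. It kills $\operatorname{Ind}_R^G1$ whenever $\Delta_R$ meets $\Delta_D$.

**Lemma.** *(i) The map $\partial$ induces an injective map on $\operatorname{St}_Q^G$, and $\operatorname{St}_Q^G\neq0$.*

*(ii) The functions supported in $B\bar U$ map bijectively onto $\operatorname{St}_B^G$.*

*(iii) The invariants of $I\cap G'$ in $\operatorname{St}_B^G$ form a line.*

**Proof.** (i) Put $\Sigma=\sum_{Q'\supsetneq Q}\operatorname{Ind}_{Q'}^G1$, and let $f\in\operatorname{Ind}_Q^G1$ satisfy $\partial f=0$. Order $W$ by non-decreasing length. Suppose $f$ vanishes on the union $Y$ of the cells preceding $BwB$. We show that it can be changed by an element of $\Sigma$ so as to vanish on $Y\cup BwB$. By induction this gives $f\in\Sigma$. One of three cases holds.

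(a) We have $s_\alpha w<w$ for some $\alpha\in\Delta_Q$. Then $f$ vanishes on $BwB$ by $Q$-invariance.

(b) We have $s_\alpha w<w$ for all $\alpha\in\Delta_D$. Then $w$ is longest in $W_Dw$, so $f(wu)=\partial f(wu)=0$ for $u\in U$.

(c) The element $w$ is shortest in $W_{Q'}w$ for some $Q'\supsetneq Q$. Then $B\backslash BwB$ injects into $Q'\backslash G$, and its image is disjoint from that of $Y$. So the restriction of $f$ to the compact set $B\backslash(Y\cup BwB)$ descends to a locally constant function on a closed subset of $Q'\backslash G$. Extend that function to $Q'\backslash G$ and subtract it from $f$.

Finally, the points $Qx$ for $x\in W_D$ are distinct, so $\partial$ is non-zero on $\operatorname{Ind}_Q^G1$.

(ii) Take $Q=B$, so $D=G$. Case (c) holds for every $w$ except the longest element $w_0$. Hence every class in $\operatorname{St}_B^G$ has a representative $f$ supported in $Bw_0B=B\bar Uw_0$. It is unique, since $f(w_0u)=\partial f(w_0u)$. Now translate by $w_0$.

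(iii) Keep $Q=B$. For $u\in U_\alpha\setminus\{1\}$ and $u'$ as in (II.1.1), we have
$$\partial f(g)=\partial f(ug)+\partial f(u'g). \tag{II.5.1}$$
To see this, group the terms in pairs $x,xs_\alpha$ with $x\alpha>0$, and use
$$f(xug)=f(xg),\qquad f(xs_\alpha ug)=f(xu'g),\qquad f(xs_\alpha u'g)=f(xs_\alpha g).$$

Let $f$ represent a non-zero invariant vector. Choose $g$ with $\partial f(g)\ne0$ so that the gallery distance from $g\mathfrak c_0$ to $\mathcal A$ is minimal. Suppose that distance is positive. Take a shortest gallery $\mathfrak c,\mathfrak d,\dots,g\mathfrak c_0$ with $\mathfrak c\subset\mathcal A$, and let $\mathfrak c'$ be the other alcove of $\mathcal A$ having the common face of $\mathfrak c$ and $\mathfrak d$. By (B3), some $u\in U_a\setminus U_a^+$ sends $\mathfrak d$ to $\mathfrak c$, and then $u'\mathfrak d=m(u)^{-1}\mathfrak c=\mathfrak c'$. Both $ug\mathfrak c_0$ and $u'g\mathfrak c_0$ are therefore closer to $\mathcal A$, which contradicts (II.5.1).

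So $g\in\mathcal NI=\mathcal N(I\cap G')$, and $\partial f(1)=\pm\partial f(g)\ne0$. Thus the linear form $f\mapsto\partial f(1)$ is injective on the invariants. □

**II.6.** Let $P,\sigma,J$ be as in II.4 Proposition. In this section all parabolic subgroups lie between $P$ and $P(\sigma)$. Put
$$X_Q=\operatorname{Ind}_Q^G{}^e\sigma\subset X_P,\qquad \rho_D={}^e\sigma\otimes\operatorname{St}_P^D.$$
The isomorphisms ${}^e\sigma\otimes\operatorname{Ind}_Q^R1\simeq\operatorname{Ind}_Q^R{}^e\sigma$ and exactness of induction give
$$I(P,\sigma,Q)=X_Q\Big/\sum_{Q'\supsetneq Q}X_{Q'}. \tag{II.6.1}$$
They also give a surjection $q_D:X_P\to\operatorname{Ind}_D^G\rho_D$ with kernel $\sum_{P\subsetneq D'\subset D}X_{D'}$. Define $Q^c$ by $\Delta_{Q^c}=\Delta_P\cup(J\setminus\Delta_Q)$.

**Corollary.** *(i) For $D=Q^c$, the map $q_D$ induces an isomorphism $I(P,\sigma,Q)\simeq q_D(X_Q)$, and this representation is non-zero.*

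*(ii) For every $D$, the functions in $\operatorname{Ind}_P^D\sigma$ supported in $P(\bar N\cap M_D)$ map bijectively onto $\rho_D$.*

*(iii) If $\sigma$ is admissible, so are all $\rho_D$ and all $I(P,\sigma,Q)$.*

**Proof.** Since $J\perp\Delta_P$, we have $P\backslash P(\sigma)=(B\cap M_J)\backslash M_J$. Apply II.5 to $M_J$. The kernel of $\operatorname{Ind}_P^{P(\sigma)}1\to\operatorname{Ind}_D^{P(\sigma)}\operatorname{St}_P^D$ is killed by $\partial$, and it contains $\operatorname{Ind}_{Q'}^{P(\sigma)}1$ for $Q'\supsetneq Q$. So this map induces an embedding of $\operatorname{St}_Q^{P(\sigma)}\neq0$. Tensoring with ${}^e\sigma$ and inducing gives (i).

Now apply II.5 to $M_{J'}$, where $J'=\Delta_D\setminus\Delta_P$. This gives (ii). It also shows that the invariants of $I\cap M'_{J'}$ in $\rho_D$ are ${}^e\sigma\otimes L$ for a line $L$. The pro-$p$ group $I\cap M_D$ stabilizes $L$, hence acts trivially on it. Thus $\rho_D^{I\cap M_D}\subset\sigma^{I\cap M}\otimes L$. Together with (i), this proves (iii). □

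## III. Cuspidality and classification

### A) The big cell

**III.1.** For $\lambda\in X_*(S)$, let $P=P_\lambda=MN$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\lambda\rangle\geq0$. Every parabolic subgroup containing $Z$ has this form. The element $z=z_\lambda$ is central in $M$. The groups $\bar N_k=z^k(I\cap\bar N)z^{-k}$, for $k\in\mathbb Z$, decrease to $\{1\}$ and have union $\bar N$. On the $\bar N_0$-invariants of any representation of $\bar P$, define
$$h=\sum_{n\in\bar N_0/\bar N_1}nz,\qquad\text{so that}\qquad h^k=\sum_{n\in\bar N_0/\bar N_k}nz^k.$$

Let $\mathcal C(\tau)=C_c^\infty(\bar N,\tau)$ be the space of functions in $\operatorname{Ind}_P^G\tau$ supported in $P\bar N$. It is stable under $\bar P$. It generates $\operatorname{Ind}_P^G\tau$, because the translates of $P\bar N$ cover $G$. Write $[Y,x]$ for the function with support $Y\subset\bar N$ and constant value $x$. Then
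$$m[Y,x]=[mYm^{-1},mx]\quad(m\in M),\qquad h[\bar N_0,x]=[\bar N_0,zx].$$

**Lemma.** *Let $\tau$ be irreducible admissible. Then $\mathcal C(\tau)$ is irreducible under $\bar P$. Every $\bar P$-map $\mathcal C(\tau)\to\mathcal C(\tau')$ is induced by an $M$-map $\tau\to\tau'$.*

**Proof.** A non-zero subrepresentation contains a non-zero function supported in some $\bar N_k$. Hence it contains one that is also fixed by $\bar N_k$, that is, some $[\bar N_k,x]$ with $x\ne0$. Since $z$ is a scalar on $\tau$, applying powers of $z$ and translations gives all of $C_c^\infty(\bar N)\otimes x$. The vectors $x$ with this property form an $M$-stable subspace, which must be $\tau$.

For $f\in\mathcal C(\tau')^{\bar N_0}$ and $k$ large, $h^kf$ is supported in $\bar N_0$. As $[\bar N_0,x]$ is an eigenvector of $h$ with non-zero eigenvalue, a $\bar P$-map sends it to some $[\bar N_0,j(x)]$, and $j$ commutes with $z$. Applying powers of $z$ and translations shows that the map is $f\mapsto j\circ f$. It follows that $j$ is $M$-equivariant. □

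### B) Quotients of induced representations

**III.2. Proposition.** *Keep the notation of III.1. For an irreducible admissible representation $\pi$ of $G$, the following are equivalent:*

*(i) $\pi$ is a quotient of $\operatorname{Ind}_P^G\tau$ with $\tau$ irreducible admissible;*

*(ii) $\pi$ is a quotient of $\operatorname{Ind}_P^G\tau$ with $z$ acting on $\tau$ by a scalar;*

*(iii) $h$ has a non-zero eigenvalue on $\pi^{\bar N_0}$.*

**Proof.** Clearly (i) implies (ii). Under (ii), the eigenvectors $[\bar N_0,x]$ generate $\operatorname{Ind}_P^G\tau$, so one of them survives in $\pi$, and (iii) holds. Now assume (iii). Let $\tau_0\subset\pi^{\bar N_0}$ be the eigenspace for an eigenvalue $\theta\ne0$.

*Step 1: the representation of $M$.* The monoid $M^+=\{m\in M:m\bar N_0m^{-1}\subset\bar N_0\}$ acts on $\pi^{\bar N_0}$ by
$$m*x=\sum_{n\in\bar N_0/m\bar N_0m^{-1}}nmx.$$
This action preserves $\tau_0$, where $z$ acts by $\theta$. It therefore extends to an action of $M=\bigcup_kz^{-k}M^+$ on $\tau_0$. The action is smooth, since on $I\cap M$ it is the original one.

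Let $x\in\tau_0^{I\cap M}$. For $k$ large, $z^kx$ is fixed by $I\cap N$, and hence by
$$\bar N_k(I\cap M)(I\cap N)=I\cap z^kIz^{-k}.$$
So $\theta^kx=h^kx$ is fixed by $I$. Thus $\tau_0^{I\cap M}\subset\pi^I$, and $\tau_0$ is admissible. Let $\tau$ be an irreducible subrepresentation of $\tau_0$.

*Step 2: a map on the big cell.* Define $\psi:\mathcal C(\tau)\to\pi$ by
$$\psi(n[\bar N_k,x])=\theta^{-k}nz^kx\qquad(n\in\bar N).$$
The relation $hx=\theta x$ makes this compatible with dividing $\bar N_k$ into cosets of $\bar N_{k+1}$. So $\psi$ is well defined, non-zero, and commutes with $\bar N$ and $z$. For $m\in M^+$, choose $k$ with $m'=m^{-1}z^k\in M^+$. Then
$$\psi(m[\bar N_0,x])=\theta^{-k}\sum_{n\in m\bar N_0m^{-1}/\bar N_k}nz^k(m*x)=\theta^{-k}m\,\big(m'*(m*x)\big)=mx.$$
The $[\bar N_0,x]$ generate $\mathcal C(\tau)$ under $\bar N$ and $z^{\pm1}$, so $\psi$ is $\bar P$-equivariant.

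*Step 3: gluing.* We claim that $\psi(gf)=g\psi(f)$ whenever $g\in G$ and both $f$ and $gf$ lie in $\mathcal C(\tau)$.

Let $y\in\bar N$ satisfy $x=f(y)\ne0$. Then $yg^{-1}\in P\bar N$, so $gy^{-1}=\bar pn$ with $\bar p\in\bar P$ and $n\in N$. For $k$ large, the restriction of $f$ to $\bar N_ky$ is $f_y=y^{-1}[\bar N_k,x]$. Also $z^{-k}nz^k\to1$, so for $k$ large $n$ fixes both $[\bar N_k,x]=\theta^{-k}z^k[\bar N_0,x]$ and its image $\theta^{-k}z^kx$. Hence
$$\psi(gf_y)=\psi(\bar p[\bar N_k,x])=\bar pn\,\psi([\bar N_k,x])=g\psi(f_y).$$
Any two sets $\bar N_ky$ are nested or disjoint, so by compactness $f$ is a finite sum of such $f_y$. This proves the claim.

The map $g\psi g^{-1}$ is defined on the functions supported in $P\bar Ng^{-1}$, and by the claim these maps agree on overlaps. Using a finite open partition of $P\backslash G$ subordinate to this cover, we glue them to a non-zero $G$-map $\operatorname{Ind}_P^G\tau\to\pi$. □

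**III.3.** Let $L$ be a standard Levi subgroup and $\tau$ an irreducible admissible representation of $L$. Call $\alpha\in\Delta_L$ **ordinary** for $\tau$ if the conditions of III.2 hold for $\tau$ and the maximal standard parabolic subgroup of $L$ omitting $\alpha$. A right cuspidal representation has no ordinary root.

**Corollary.** *(i) If $\tau$ is a quotient of $\operatorname{Ind}_{Q\cap L}^L\tau'$, with $Q$ standard and $\tau'$ irreducible admissible, then every $\alpha\in\Delta_L\setminus\Delta_Q$ is ordinary for $\tau$.*

*(ii) Let $\tau_1,\tau_2$ be irreducible admissible representations of $L_1,L_2$, and let $b$ be a component of both $\Delta_{L_1}$ and $\Delta_{L_2}$. If $\tau_1|_{M'_b}$ is a direct sum of copies of $\tau_2|_{M'_b}$, then $\tau_1$ and $\tau_2$ have the same ordinary roots in $b$.*

**Proof.** For (i), induce in stages and use condition (ii) of III.2. For (ii), let $\alpha\in b$. Choose $\lambda\in\sum_{\beta\in b}2\mathbb Z\beta^\vee$ positive on $\alpha$ and orthogonal to $b\setminus\{\alpha\}$. Then $z_\lambda$ and $\bar N_0$ lie in $M'_b$ and are the same for $L_1$ and $L_2$. Now use condition (iii). □

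### C) Maps between induced representations

**III.4. Proposition.** *Let $P,Q$ be standard, let $\tau$ be a right cuspidal representation of $M_Q$, and let $\rho$ be a representation of $M_P$. Let $\varphi:\operatorname{Ind}_Q^G\tau\to\operatorname{Ind}_P^G\rho$ be a non-zero $G$-map. Then $\tau$ is trivial on $N_P$. Moreover, for some non-zero $P$-map $\varphi_0:\operatorname{Ind}_{P\cap Q}^P\tau\to\rho$, the map $\varphi$ is the restriction of $\operatorname{Ind}_P^G\varphi_0$ to $\operatorname{Ind}_Q^G\tau\subset\operatorname{Ind}_{P\cap Q}^G\tau$.*

**Proof.** Put $N=N_P$. The map $\varepsilon(f)=\varphi(f)(1)$ is non-zero, $P$-equivariant and $N$-invariant. We first show that it kills the functions vanishing on the closed set $QP$.

A point of $Q\backslash G$ outside $QP$ is $Qg$ with $g\in wP$, where $w\ne1$ is shortest in $W_QwW_P$. Choose $\alpha\in\Delta$ with $\beta=w\alpha<0$. By minimality of $w$, we have $\alpha\notin\Delta_P$, and $\beta$ is not a root of $M_Q$. So $U_\beta\subset\bar N_Q$ and $g^{-1}U_\beta g\subset N$.

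As a representation of $U_\beta$, the space $\mathcal C(\tau)$ is a direct sum of copies of $C_c^\infty(U_\beta)$. The latter has no non-zero invariant linear form, since the characteristic function of a compact open subgroup is a sum of $p^k$ translates of that of a proper open subgroup, with $k\geq1$. So $\varepsilon$ kills $g^{-1}\mathcal C(\tau)$, the space of functions supported in the neighbourhood $Q\bar N_Qg$ of $Qg$. A function vanishing on $QP$ is a finite sum of such functions.

Thus $\varepsilon$ factors through the restriction map onto $\operatorname{Ind}_{P\cap Q}^P\tau$. This gives $\varphi_0$ and the description of $\varphi$.

Suppose the coinvariants $\tau_N$ vanish. Then each $f\in\operatorname{Ind}_{P\cap Q}^P\tau$ agrees at any given point, hence near it, with a sum $\sum(n_i-1)f_i$ where $n_i\in N$. As $N$ acts trivially on the compact space $(P\cap Q)\backslash P$, we can cut by an open partition to write $f$ itself in that form. This contradicts $\varphi_0\ne0$.

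Hence $\tau_N\ne0$. For $\alpha\in\Delta_Q\setminus\Delta_P$, the group $N$ contains the unipotent radical of the maximal standard parabolic subgroup of $M_Q$ omitting $\alpha$. By IV.1 Corollary, $\tau$ is trivial on $M'_b$, where $b$ is the component of $\alpha$ in $\Delta_Q$. The product of these groups contains $N\cap M_Q$. □

### D) Irreducibility of $I(P,\sigma,Q)$

**III.5.** Every irreducible admissible representation is a quotient of some $\operatorname{Ind}_{Q_1}^G\tau$ with $Q_1$ standard and $\tau$ right cuspidal. Indeed, take $Q_1$ minimal such that this holds with $\tau$ irreducible admissible.

**Proposition.** *Let $(P,\sigma,Q)$ be a standard triple with $\sigma$ cuspidal. Then $\Pi=I(P,\sigma,Q)$ is irreducible and admissible. If $\Pi$ is a quotient of $\operatorname{Ind}_{Q_1}^G\tau$, with $Q_1$ standard and $\tau$ right cuspidal, then $Q_1=Q$ and $\tau\simeq{}^e\sigma|_Q$.*

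**Proof.** Put $D=Q^c$. By II.6, the representation $\Pi=q_D(X_Q)\subset\operatorname{Ind}_D^G\rho_D$ is admissible and non-zero. By II.6 and III.1, each $\rho_{D'}$ is admissible, and is irreducible even under $\bar P\cap M_{D'}$.

Let $\pi\subset\Pi$ be irreducible. Let $\varphi:\operatorname{Ind}_{Q_1}^G\tau\to\pi$ be any surjection with $Q_1$ standard and $\tau$ right cuspidal, and put $Q_0=Q_1\cap D$. By III.4, $\tau$ is trivial on $N_{Q_0}$, and $\varphi$ comes from a surjection
$$\varphi_0:\operatorname{Ind}_{Q_0}^D\tau_0\to\rho_D,\qquad\tau_0=\tau|_{M_{Q_0}}.$$
Here $\tau_0$ is irreducible admissible by II.3 Lemma 2.

*We have $Q_0\supset P$.* For a component $b$ of $\Delta_P$, the restriction of $\rho_D$ to $M'_b$ is a direct sum of copies of $\sigma|_{M'_b}$. By III.3(ii), no root of $\Delta_P$ is ordinary for $\rho_D$. Now apply III.3(i).

*We have $\tau_0\simeq\rho_{Q_0}$.* Let $\kappa:\operatorname{Ind}_{Q_0}^D\rho_{Q_0}\to\rho_D$ be the natural surjection. Apply III.1 in $M_D$. The spaces $\mathcal C(\tau_0)$ and $\mathcal C(\rho_{Q_0})$ generate the two induced representations, and they and $\rho_D$ are irreducible under $\bar Q_0\cap M_D$. So $\varphi_0$ and $\kappa$ map them isomorphically onto $\rho_D$. By III.1 again, $\varphi_0=\kappa\circ\operatorname{Ind}(j)$ for an isomorphism $j:\tau_0\to\rho_{Q_0}$.

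*We have $Q_0=P$.* Suppose $\alpha\in\Delta_{Q_0}\setminus\Delta_P$, and let $b$ be its component in $\Delta_{Q_1}$. By II.6(ii), $U_{-\alpha}$ acts non-trivially on $\tau_0\simeq\rho_{Q_0}$. So $b\subset\Delta_{Q_0}$ by II.3 Lemma 2. The root $\alpha$ is ordinary for $\tau_0$, which is a quotient of $\operatorname{Ind}_P^{Q_0}\sigma$. By III.3(ii) it is ordinary for $\tau$, a contradiction.

We may now identify $\tau_0$ with $\sigma$ through $j$. Then $\tau$ extends $\sigma$, so $Q_1\subset P(\sigma)$ and $\tau={}^e\sigma|_{Q_1}$. The equality $Q_1\cap Q^c=P$ gives $Q_1\subset Q$. Finally, $\varphi$ is the restriction of $q_D$ to $X_{Q_1}$. Therefore
$$\pi=q_D(X_{Q_1})\supset q_D(X_Q)=\Pi,$$
and $\Pi$ is irreducible.

It also follows that $X_{Q_1}\subset X_Q+\ker q_D$. If $Q_1\ne Q$, then $q_{Q_1^c}$ kills both summands, so $I(P,\sigma,Q_1)=0$. This contradicts II.6(i). □

### E) Injectivity and surjectivity of the parametrization

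**III.6.** By III.5, the representation attached to a standard cuspidal triple determines $Q$ and ${}^e\sigma|_Q$. It therefore determines $\Delta_P$, which is the set of $\alpha\in\Delta_Q$ such that $U_\alpha$ acts non-trivially on ${}^e\sigma$. Hence it also determines $\sigma$ up to isomorphism.

Let $\pi$ be irreducible admissible. Choose a standard $P$ that is minimal such that $\pi$ is a subquotient of $\operatorname{Ind}_P^G\sigma$ for some irreducible admissible $\sigma$. By exactness and transitivity, $\sigma$ is supercuspidal, and so cuspidal. Choose $Q$ maximal such that $\pi$ is a subquotient of $X_Q$. Then $\pi$ is not a subquotient of $\sum_{Q'\supsetneq Q}X_{Q'}$. By (II.6.1) and III.5, $\pi\simeq I(P,\sigma,Q)$.

Supercuspidal representations are cuspidal, every triple is conjugate to a standard one, and conjugate triples give isomorphic representations. So **Theorems 1, 2 and 3 are proved.**

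**Corollary.** *Cuspidal and supercuspidal representations coincide.*

**Proof.** If $\pi$ above is cuspidal, then $I(G,\pi,G)\simeq I(P,\sigma,Q)$. By uniqueness $P=G$, so $\pi\simeq\sigma$ is supercuspidal. The converse is II.3 Corollary. □

## IV. Wall crossing

**IV.1.** Fix a simple root, and let $b$ be its component in $\Delta$. Let $P=P_\lambda=MN$ be the maximal standard parabolic subgroup omitting that root. Let $\sigma$ be any representation of $M$, and put $\mathcal X=\operatorname{Ind}_P^G\sigma$. The formula $\zeta f=\sigma(z_\lambda)\circ f$ defines a $G$-automorphism $\zeta$ of $\mathcal X$.

**Theorem.** *Let $\mathcal Y'\subset\mathcal Y$ be $\zeta$-stable subrepresentations of $\mathcal X$ such that $\zeta$ is injective on $\mathcal Y/\mathcal Y'$. Let $\pi\subset\mathcal Y/\mathcal Y'$ be a right cuspidal representation that meets the image of $\mathcal Y^I$ non-trivially. Then $M'_b$ acts trivially on $\pi$.*

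**Corollary.** *If $\pi$ is right cuspidal and $\pi_N\ne0$, then $M'_b$ acts trivially on $\pi$.*

For the corollary, embed $\pi$ in $\mathcal Y=\mathcal X=\operatorname{Ind}_P^G\pi_N$ and take $\mathcal Y'=0$. The theorem is proved in IV.5.

**IV.2.** For alcoves $\mathfrak c,\mathfrak c'\subset\mathcal A$ and any representation $\pi$, define the transfer
$$t_{\mathfrak c'\mathfrak c}:\pi^{I_{\mathfrak c}}\to\pi^{I_{\mathfrak c'}},\qquad v\mapsto\sum_{g\in I_{\mathfrak c'}/(I_{\mathfrak c}\cap I_{\mathfrak c'})}gv.$$
It commutes with $Z^0$. If $\mathfrak c'$ lies on a minimal gallery from $\mathfrak c$ to $\mathfrak c''$, then
$$t_{\mathfrak c''\mathfrak c}=t_{\mathfrak c''\mathfrak c'}\,t_{\mathfrak c'\mathfrak c}. \tag{IV.2.1}$$
Indeed, let $U'$ be generated by the root groups whose roots are positive on a generic vector from $\mathfrak c$ to $\mathfrak c''$. Along the gallery, the intersections of the pro-$p$ Iwahori subgroups with $U'$ increase, and those with the opposite group decrease. By (B1), each transfer is the sum over the corresponding quotient of subgroups of $U'$.

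**Lemma.** *If $\pi$ is right cuspidal, then $t_{\mathfrak c\mathfrak c_0}=0$ on $\pi^I$ for all but finitely many $\mathfrak c$.*

**Proof.** Let $d=\dim\pi^I$. Let $\mathfrak c$ be any alcove of $\mathcal A$, and $\mu\in X_*(S)$ any non-central cocharacter. Apply III.2 with $P_\mu$ and $I_{\mathfrak c}$. On $\pi^{I_{\mathfrak c}}$ we have $h^k=t_{\mathfrak c,\mathfrak c+k\mu}\circ z_\mu^k$. In particular $h$ preserves this $d$-dimensional space. It has no non-zero eigenvalue, so $t_{\mathfrak c,\mathfrak c+d\mu}=0$.

The group $dX_*(S)$ has finitely many orbits on the alcoves of $\mathcal A$. A long enough minimal gallery therefore contains two distinct alcoves in one orbit, and (IV.2.1) gives the result. □

**IV.3.** Let $\mathfrak c,\mathfrak c'$ be adjacent, with $a$ and $n$ as in (B3). Let $u$ run through a fixed set of representatives of $U_a/U_a^+$ containing $1$. Define three maps $\pi^{I_{\mathfrak c}}\to\pi^{I_{\mathfrak c'}}$ by
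$$t=t_{\mathfrak c'\mathfrak c}=\sum_uu,\qquad r=\sum_{u\ne1}m(u),\qquad t^*=t-r.$$
Since $u'\in I_{\mathfrak c}$, formula (II.1.1) gives
$$t^*v=v+\sum_{u\ne1}(u''-1)\,m(u)v,\qquad u''\in U_{-a}. \tag{IV.3.1}$$
Write $\bar t,\bar r$ for the corresponding maps in the opposite direction.

**Lemma.** *Let $v\in\pi^{I_{\mathfrak c}}$ be an eigenvector of $Z^0$.*

*(i) If $v$ is in the image of $\bar t$, then $tv=0$ or $t^*v=0$.*

*(ii) If $tv=0$ and $t^*v\ne0$, then $v$ is fixed by $I_{\mathfrak c'}$.*

**Proof.** Every $m(u)v$, for $a$ or for $-a$, is a multiple of $nv$.

(i) The sum over $U_{-a}/U_{-a}^+$ kills each term on the right of (IV.3.1). So $\bar tt^*=0$, and by symmetry $t\bar t=t\bar r$. An element $m\in\mathcal N$ exchanging the two alcoves satisfies $tm=m\bar t$ and $\bar tm=mt$. Hence $t\bar t=\bar r\bar t$, with $\bar r$ viewed in the group algebra.

It follows that $tv=\bar rv$, so $t^*v=\epsilon\,nv$ for some $\epsilon\in C$. Then $0=\bar tt^*v=\epsilon\,ntv$.

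(ii) Here $t^*v=-rv=\epsilon\,nv$ with $\epsilon\ne0$. By (IV.3.1), $v=(\epsilon+x)nv$ for some $x$ in the augmentation ideal of $C[U_{-a}]$. The element $x$ acts locally nilpotently, because $U_{-a}$ is pro-$p$, and it kills $v$. Hence $nv=(\epsilon+x)^{-1}v=\epsilon^{-1}v$. But $nv$ is fixed by $I_{\mathfrak c'}$. □

**IV.4.** Return to $\mathcal X$. For an alcove $\mathfrak c$, let $\mathcal W$ be the set of its walls belonging to the component $b$. For $H\in\mathcal W$, let $t_H,t_H^*$ be the operators that leave $\mathfrak c$ across $H$.

**Proposition.** *Choose $E_H\in\{t_H,t_H^*\}$ for each $H\in\mathcal W$, using each of the two kinds at least once. Let $e$ be the size of the orbit $W\lambda$, and let $f\in\mathcal X^{I_{\mathfrak c}}$. Then any $\zeta$-stable subrepresentation containing all the $E_Hf$ contains $\zeta^ef$.*

**Proof.** By (B4), there is $\xi\in X_*(S)\otimes\mathbb R$ such that the outward direction of $H$ is positive on $\xi$ when $E_H=t_H^*$, and negative on $\xi$ when $E_H=t_H$. We may assume that no root vanishes on $\xi$. For any crossing from an alcove of $\mathcal A$ to an adjacent one, into a half-apartment of direction $\alpha$, put
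$$E=t^*\ \text{ if }\langle\alpha,\xi\rangle>0,\qquad E=t\ \text{ if }\langle\alpha,\xi\rangle<0.$$
This extends the given choices.

For $\mu\in W\lambda$, choose $n_\mu\in\mathcal N$ sending $\mu$ to $\lambda$. For $\phi\in\mathcal X$, put $\phi_\mu=\phi(n_\mu)$. These values have three properties:

- For $g\in P_\mu$, we have $(g\phi)_\mu=\sigma(n_\mu gn_\mu^{-1})\phi_\mu$. In particular $(g\phi)_\mu=\phi_\mu$ if $g\in U_\alpha$ and $\langle\alpha,\mu\rangle>0$.
- If $m\in\mathcal N$ lifts $s_\alpha$ and $\phi_{s_\alpha\mu}=0$, then $(m\phi)_\mu=0$.
- If $\phi\in\mathcal X^{I_{\mathfrak c}}$ and all $\phi_\mu$ vanish, then $\phi=0$, by (B1).

Fix a $W$-invariant inner product, and list $W\lambda$ as $\mu_1,\dots,\mu_e$ with $(\mu_i,\xi)$ non-decreasing. Then
$$\langle\alpha,\mu\rangle\langle\alpha,\xi\rangle>0\quad\Longrightarrow\quad s_\alpha\mu\text{ precedes }\mu. \tag{IV.4.1}$$
Let $\mathcal X_i$ be the space of $\phi$ with $\phi_{\mu_j}=0$ for all $j<i$.

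Consider a crossing of direction $\alpha$, and let $\phi\in\mathcal X_i$ be fixed by the pro-$p$ Iwahori subgroup of the starting alcove. Let $\mu=\mu_j$ with $j\le i$. We compute $(E\phi)_\mu$.

1. *If $\langle\alpha,\mu\rangle>0$, then $(E\phi)_\mu=0$.* Indeed $(t\phi)_\mu=[U_a:U_a^+]\phi_\mu=0$. If $E=t^*$, then $(r\phi)_\mu=0$ by (IV.4.1).
2. *If $\langle\alpha,\mu\rangle<0$, then $(E\phi)_\mu=\phi_\mu$.* Indeed $(t^*\phi)_\mu=\phi_\mu$ by (IV.3.1). If $E=t$, then $(r\phi)_\mu=0$ by (IV.4.1).
3. *If $\langle\alpha,\mu\rangle=0$ and $\phi_\mu=0$, then $(E\phi)_\mu=0$.* Indeed $E$ lies in the group algebra of $P_\mu$.

So $E\phi\in\mathcal X_i$, and $E$ preserves the value at $\mu_i$ when $\langle\alpha,\mu_i\rangle<0$.

Take a minimal gallery from $\mathfrak c$ to $\mathfrak c-\mu_i$. All its crossings satisfy $\langle\alpha,\mu_i\rangle<0$. The first one is across a wall in $\mathcal W$, since $\mu_i$ is orthogonal to the other components. Let $\Theta_i$ be the composite of the operators $E$ along this gallery, followed by $z_{\mu_i}$. It is an endomorphism of $\mathcal X^{I_{\mathfrak c}}$ commuting with $\zeta$.

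For $\phi\in\mathcal X_i\cap\mathcal X^{I_{\mathfrak c}}$, we have $\Theta_i\phi\in\mathcal X_i$ and $(\Theta_i\phi)_{\mu_i}=\sigma(z_\lambda)\phi_{\mu_i}$. Hence $(\zeta-\Theta_i)\phi\in\mathcal X_{i+1}$. Therefore
$$(\zeta-\Theta_e)\cdots(\zeta-\Theta_1)f=0.$$
Expanding the product expresses $\zeta^ef$ as a linear combination of vectors $\zeta^kgE_Hf$ with $k\geq0$, $g\in G$ and $H\in\mathcal W$. □

**IV.5.** We prove IV.1 Theorem. The intersection of $\pi$ with the image of $\mathcal Y^I$ is non-zero and stable under the finite abelian group $Z^0/Z^1$. So it contains a $Z^0$-eigenvector $v_0$. By IV.2 Lemma, we can choose $\mathfrak c$ at maximal gallery distance from $\mathfrak c_0$ such that
$$v=t_{\mathfrak c\mathfrak c_0}v_0\neq0.$$
Then $v$ is a $Z^0$-eigenvector, and it is the image of some $f\in\mathcal Y^{I_{\mathfrak c}}$.

Let $H\in\mathcal W$. If $H$ does not separate $\mathfrak c$ from $\mathfrak c_0$, then $t_Hv=0$ by (IV.2.1) and maximality. There is at least one such $H$, since no point lies beyond all the walls of a simplex. If $H$ does separate them, then (IV.2.1) and IV.3 Lemma (i) give $t_Hv=0$ or $t_H^*v=0$.

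Suppose that $t_H^*v=0$ for some $H\in\mathcal W$. As $|\mathcal W|\ge2$, we can then choose operators $E_H$, of both kinds, that all kill $v$. So all $E_Hf$ lie in $\mathcal Y'$, and IV.4 gives $\zeta^ev=0$. This contradicts the injectivity of $\zeta$ on $\mathcal Y/\mathcal Y'$.

Thus $t_H^*v\ne0$ and $t_Hv=0$ for every $H\in\mathcal W$. By IV.3 Lemma (ii), $v$ is fixed by the pro-$p$ Iwahori subgroups on both sides of each such $H$. Hence it is fixed by the elements $m(u)$ that reflect in these walls. Conjugating $I_{\mathfrak c}$ by their products, and using (B4) and (B2), we see that $v$ is fixed by every root group of $M_b$. Since $M'_b$ is normal in $G$ and $\pi$ is irreducible, $M'_b$ acts trivially on $\pi$. □

## V. Supersingularity

**V.1.** Let $K$ be the parahoric subgroup of a special point of $\mathcal A$. Choose $\mathfrak c_0$ with that point as a vertex, so that $I\subset K$. For an irreducible representation $V$ of $K$, let $\mathcal Z_G(V)$ be the centre of the endomorphism algebra of the compact induction $\operatorname{ind}_K^GV$.

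Let $P=MN=P_\lambda$ be standard. Write $V_N$ for the $(N\cap K)$-coinvariants of $V$, which form an irreducible representation of $M\cap K$. Put $\sigma_V=\operatorname{ind}_{M\cap K}^MV_N$. Frobenius reciprocity and $G=PK$ give
$$\operatorname{Hom}_G(\operatorname{ind}_K^GV,\operatorname{Ind}_P^G\tau)=\operatorname{Hom}_M(\sigma_V,\tau). \tag{V.1.1}$$
The identity of $\sigma_V$ corresponds to a map $\mathcal I:\operatorname{ind}_K^GV\to\operatorname{Ind}_P^G\sigma_V$. The Satake homomorphism $\mathcal S$ is defined by $\mathcal I\circ T=\operatorname{Ind}_P^G(\mathcal ST)\circ\mathcal I$, and it is transitive in $P$.

We quote three facts, which precede the classification and are independent of it.

**(S1)** The map $\mathcal I$ is injective [HV2, Proposition 4.1].

**(S2)** There is $T_\lambda\in\mathcal Z_G(V)$ such that $\mathcal ST_\lambda$ is the action of $z_\lambda$ on $\sigma_V$. The map $\mathcal S$ identifies $\mathcal Z_M(V_N)$ with the localization of $\mathcal Z_G(V)$ at $T_\lambda$ ([HV1]; [HV2, Proposition 4.5]).

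**(S3)** Every irreducible representation of $M\cap K$ is isomorphic to $V_N$ for some $V$ with the following property: some $v\in V$ has non-zero image in $V_N$, while $kv$ has zero image for all $k\in K\setminus P\bar N$. This is a statement about finite reductive groups [HV2, §3, especially Corollary 3.19].

An irreducible admissible $\pi$ is **supersingular** if, for all $V$ and all standard $P\ne G$, no eigencharacter of $\mathcal Z_G(V)$ on $\operatorname{Hom}_G(\operatorname{ind}_K^GV,\pi)$ extends to $\mathcal Z_M(V_N)$.

That Hom space is finite-dimensional. So by (S2), the condition says that no $T_\lambda$ with $P_\lambda\ne G$ has a non-zero eigenvalue on it. By transitivity it suffices to consider maximal $P$.

**V.2. Proposition.** *An irreducible admissible representation $\pi$ is cuspidal if and only if it is supersingular.*

**Proof.** Suppose $\pi$ is not supersingular. Then for some $V$ and some maximal $P_\lambda$, there is a surjection $\varphi:\operatorname{ind}_K^GV\to\pi$ with $\varphi\circ T_\lambda=\theta\varphi$ and $\theta\ne0$. Inside $\operatorname{Ind}_{P_\lambda}^G\sigma_V$, put
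$$\mathcal Y=\mathcal I(\operatorname{ind}_K^GV),\qquad\mathcal Y'=\mathcal I(\ker\varphi).$$
By (S1) and (S2), both are $\zeta$-stable, and $\zeta$ acts on $\mathcal Y/\mathcal Y'=\pi$ by $\theta$. The non-zero space $V^I\subset\mathcal Y^I$ injects into $\pi$. By IV.1 Theorem, either $\pi$ is not right cuspidal or a root group acts trivially on it. So $\pi$ is not cuspidal.

The converse is essentially in [HV2]; we recall the argument. Suppose $\pi$ is not cuspidal. By II.3 Corollary, it is a subrepresentation or a quotient of $\operatorname{Ind}_P^G\tau$, with $P=P_\lambda\ne G$ standard and $\tau$ irreducible admissible. For every $V$, the operator $T_\lambda$ acts on (V.1.1) by the non-zero scalar $\tau(z_\lambda)$. If $\pi$ is a subrepresentation, any irreducible $V\subset\pi|_K$ then shows that $\pi$ is not supersingular.

If $\pi$ is a quotient, choose an irreducible subrepresentation of $\tau|_{M\cap K}$, and take $V$ and $v$ as in (S3). The corresponding map $V\to\operatorname{Ind}_P^G\tau$ sends $v$ to a non-zero element of $\mathcal C(\tau)$. By III.1, $\mathcal C(\tau)$ is irreducible under $\bar P$ and generates $\operatorname{Ind}_P^G\tau$, so it injects into $\pi$. The composite $\operatorname{ind}_K^GV\to\pi$ is therefore non-zero, and it is an eigenvector of $T_\lambda$ with non-zero eigenvalue. □

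With III.6 Corollary, this proves **Theorem 5**. Applying it to the standard Levi subgroups and using III.5 and III.6 gives **Theorem 4**.

## References

[Abe] N. Abe, *On a classification of irreducible admissible modulo $p$ representations of a $p$-adic split reductive group*, Compos. Math. 149 (2013).

[AHHV] N. Abe, G. Henniart, F. Herzig, M.-F. Vignéras, *A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups*, J. Amer. Math. Soc. 30 (2017), 495–559.

[AHenV] N. Abe, G. Henniart, M.-F. Vignéras, *Modulo $p$ representations of reductive $p$-adic groups: functorial properties*, Trans. Amer. Math. Soc. 371 (2019), 8297–8337.

[AHerV] N. Abe, F. Herzig, M.-F. Vignéras, *Inverse Satake isomorphism and change of weight*, arXiv:1805.00244.

[BL] L. Barthel, R. Livné, *Irreducible modular representations of $\mathrm{GL}_2$ of a local field*, Duke Math. J. 75 (1994).

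[BoS] A. Borel, J.-P. Serre, *Cohomologie d'immeubles et de groupes $S$-arithmétiques*, Topology 15 (1976).

[BoT] A. Borel, J. Tits, *Groupes réductifs*, Publ. Math. IHÉS 27 (1965).

[BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local* I, II, Publ. Math. IHÉS 41 (1972) and 60 (1984).

[Eme] M. Emerton, *Ordinary parts of admissible representations of $p$-adic reductive groups I*, Astérisque 331 (2010).

[GK] E. Große-Klönne, *On special representations of $p$-adic reductive groups*, Duke Math. J. 163 (2014).

[HN] X. He, S. Nie, *Cocenters and representations of affine $0$-Hecke algebras*, arXiv:1502.02184; *Cocenters and representations of pro-$p$ Hecke algebras*, arXiv:1605.03493.

[HV1] G. Henniart, M.-F. Vignéras, *A Satake isomorphism for representations modulo $p$ of reductive groups over local fields*, J. reine angew. Math. 701 (2015).

[HV2] G. Henniart, M.-F. Vignéras, *Comparison of compact induction with parabolic induction*, Pacific J. Math. 260 (2012).

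[Her] F. Herzig, *The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$*, Invent. Math. 186 (2011).

[Ly] T. Ly, *Représentations de Steinberg modulo $p$ pour un groupe réductif sur un corps local*, Pacific J. Math. 277 (2015), 425–462.

[Oll] R. Ollivier, *Compatibility between Satake and Bernstein isomorphisms in characteristic $p$*, Algebra Number Theory 8 (2014), 1071–1111.

[Pas] V. Paškūnas, *Coefficient systems and supersingular representations of $\mathrm{GL}_2(F)$*, Mém. Soc. Math. Fr. 99 (2004).

[PR] G. Prasad, M. S. Raghunathan, *On the Kneser–Tits problem*, Comment. Math. Helv. 60 (1985).

[Vig1] M.-F. Vignéras, *Série principale modulo $p$ de groupes réductifs $p$-adiques*, Geom. Funct. Anal. 17 (2008).

[Vig2] M.-F. Vignéras, *The right adjoint of the parabolic induction*, in Arbeitstagung Bonn 2013, Progr. Math. 319 (2016).

[Vig3] M.-F. Vignéras, *The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I*, Compos. Math. 152 (2016).

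[Vig4] M.-F. Vignéras, *The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III*, J. Inst. Math. Jussieu 16 (2017).
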